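\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Which Sets Compute Maximal Chains?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03D80; Secondary: 06A07}

\begin{abstract}
Marcone, Montalb\'an and Shore proved that hyperarithmetically generic sets
compute chains of maximal order type in all computable well partial orders
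(wpos), and that hyperarithmetic sets do not. We characterize the sets that do:
they are those which, for every computable ordinal $\alpha$, compute a
\emph{partial} function all of whose total extensions are $\alpha$-generic. Such
a set always computes a 2-generic, but need not compute a weakly 3-generic.

We also characterize, for each $\beta$, the sets that compute maximal chains in
the computable wpos of height less than $\omega^{\beta+2}$. This gives the optimal
number of jumps and the optimal level of genericity for these wpos. It also gives
a computable wpo of height $\omega^2$ in which almost no set, in the sense of
measure, computes a maximal chain.
\end{abstract}

\maketitle

\section{Introduction}

A well partial order (wpo) is a partial order $P$ in which every infinite
sequence $x_0,x_1,\dots$ has terms $x_i\le_P x_j$ with $i<j$. Its chains are
well-ordered, and the supremum of their order types is its height, $\hgt(P)$. As
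in \cite{MMS}, a chain is called \emph{maximal} if its order type is $\hgt(P)$.
Maximality under inclusion plays no role here. Wolk (\cite[Theorem 9]{Wolk})
showed that the supremum is always attained:

\begin{theorem}\label{Wolk}
Every wpo has a maximal chain.
\end{theorem}

In fact Wolk obtains a \emph{strongly maximal} chain, one with an element of
every rank below $\hgt(P)$. Marcone, Montalb\'an and Shore \cite{MMS} showed that
the sets computing strongly maximal chains in all computable wpos are exactly the
upper bounds of the hyperarithmetic sets. For maximal chains they gave the
following bounds (\cite[Theorems 3.3 and 4.1]{MMS}).

\begin{theorem}\label{MMS}
For each hyperarithmetic set $X$, some computable wpo has no $X$-computable
maximal chain. On the other hand, a hyperarithmetically generic set computes a
maximal chain in each computable wpo, and $2\alpha$-genericity is enough for
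heights below $\omega^{\alpha+1}$.
\end{theorem}

We know of no later work on the gap between these bounds. It leaves two natural
questions.

\begin{question}\label{q1}
Which sets compute maximal chains in all computable wpos?
\end{question}

\begin{question}\label{q2}
How many jumps, or how much genericity, does a given height require?
\end{question}

Our answers use a guessing property that makes no mention of partial orders.

\begin{definition}
A \emph{target} is a function $h\colon\N\to\N$ with $h(n)\ge n$ for all $n$. A
\emph{packing} is a set of pairwise disjoint intervals $[n,m]\subseteq\N$, where
$n\le m$. A packing \emph{catches} $h$ if it contains $[n,h(n)]$ for infinitely
many $n$.
\end{definition}

The following theorem answers Question \ref{q1}.

\begin{theorem}\label{main}
For every set $X$ the following are equivalent:
\begin{enumerate}
\item $X$ computes a maximal chain in every computable wpo;
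\item every hyperarithmetic target is caught by some $X$-c.e.\ packing;
\item for every $1\le\alpha<\ck$ there is a partial $X$-computable function from
$\N$ to $\{0,1\}$ all of whose total extensions are $\alpha$-generic.
\end{enumerate}
\end{theorem}

Thus a partial form of the genericity in Theorem \ref{MMS} is necessary as well
as sufficient. The word ``partial'' cannot be dropped. Every set satisfying these
conditions computes a 2-generic, but there is one which computes no weakly
3-generic (Corollary \ref{sharp}). Nor do the conditions reduce to a rate of
growth: they imply that $X$ computes functions escaping any given hyperarithmetic
function, but no countable amount of escaping implies them (Theorem
\ref{escape}).

The equivalence of (1) and (2) holds level by level.

\begin{theorem}\label{levels}
Let $1\le\beta<\ck$. For every set $X$ the following are equivalent:
\begin{enumerate}
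\item $X$ computes a maximal chain in every computable wpo of height less than
$\omega^{\beta+2}$;
\item $X$ computes a maximal chain in every computable wpo of height
$\omega^{\beta+1}$;
\item every $\Delta^0_{2\beta+1}$ target is caught by some $X$-c.e.\ packing.
\end{enumerate}
\end{theorem}

From this we answer Question \ref{q2} (Corollary \ref{amount}). For heights below
$\omega^{\beta+2}$, where Theorem \ref{MMS} asks for $(2\beta+2)$-genericity,
weak $(2\beta+1)$-genericity suffices and $2\beta$-genericity does not. For
finite $\beta$, the oracle $0^{(2\beta)}$ suffices and $0^{(2\beta-1)}$ does not.
For heights below $\omega^{\lambda+1}$ with $\lambda$ a limit, we determine the
level of genericity required, though not the exact class of oracles. We also show
that the measure analogue of Theorem \ref{MMS} fails, already for a single wpo of
height $\omega^2$ (Corollary \ref{null}).

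Several ingredients come from earlier work. Coding by long and short well-orders,
and building a chain recursively inside finitely described pieces of a wpo, are
both from \cite{MMS}. Our lower bound nests two copies of Rado's order
\cite{Rado}, so that the outer copy makes the choices in the inner one
irrevocable. Describing genericity by agreement on infinitely many intervals is
standard; see \cite{Blass}. The closest work to \S\ref{notnec} is that of
Andrews, Gerdes and Miller \cite{AGM}, who showed that no countable amount of
escaping suffices to compute a weakly 3-generic. Theorem \ref{nogen} strengthens
their result. Escaping and genericity over Turing ideals are compared in
\cite{BGPT}.

\section{Notation, terminology and basic observations}

This section sets up the hyperarithmetic hierarchy and proves the equivalence of
(2) and (3) in Theorem \ref{main}.

In each argument, ordinals are taken from a fixed computable well-order in which
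limits and immediate predecessors can be found effectively. If $\gamma=\delta+1$
let $\gamma[n]=\delta$ for all $n$. If $\gamma$ is a limit, let $\gamma[n]$ be an
effectively given increasing sequence of nonzero ordinals with limit $\gamma$.
Then $\sum_{n\in N}\omega^{\gamma[n]}=\omega^\gamma$ for every infinite
$N\subseteq\N$. A finite sum of ordinals below $\omega^\gamma$ is below
$\omega^\gamma$, and so an $\omega$-sum of such ordinals is at most
$\omega^\gamma$.

We index the hyperarithmetic hierarchy as in \cite{AKbook}. Let
$Z_\alpha=0^{(\alpha-1)}$ for finite $\alpha\ge1$ and $Z_\alpha=0^{(\alpha)}$ for
infinite $\alpha$. Then $\Delta^0_\alpha$ means computable in $Z_\alpha$,
$\Sigma^0_\alpha$ means c.e.\ in $Z_\alpha$, and $Z_{\alpha+1}\equiv_TZ_\alpha'$.
By $\Pi^0_0$ we mean decidable. We write $2\beta$ for $2\cdot\beta$, so that
$2\lambda=\lambda$ for limit $\lambda$. A set is \emph{$\alpha$-generic} if it
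meets or avoids every $\Sigma^0_\alpha$ set of binary strings, and \emph{weakly
$\alpha$-generic} if it meets every dense one. A function $h$ \emph{dominates}
$g$ if $g(n)\le h(n)$ for all large $n$; otherwise $g$ \emph{escapes} $h$.

The height of a computable wpo is a computable ordinal, since the tree of its
descending sequences is computable and well-founded. The next observation is
\cite[Observation 2.4]{MMS}.

\begin{obs}\label{dc}
If $D$ is downward closed in a wpo $P$, then $P\setminus D$ has finitely many
minimal elements, and $D$ consists of the points that are not $\ge_P$ any of
them.
\end{obs}

\begin{obs}\label{esc}
If an $X$-c.e.\ packing catches $h$, then $X$ computes a function escaping $h$.
Indeed, let $g(n)$ be the left endpoint of the first enumerated interval that
begins after $n$. Then $g(n)>h(n)$ whenever $[n,h(n)]$ is in the packing.
\end{obs}

For a partial function $\psi$ from $\N$ to $\{0,1\}$, let $B(\psi)$ be the set of
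intervals $[n,m]$ with $n\ge1$ such that $\psi$ has value $1$ throughout $[n,m]$
and $\psi(n-1)=\psi(m+1)=0$. This is a packing, and it is $X$-c.e.\ if $\psi$ is
partial $X$-computable.

\begin{lemma}\label{blocks}
If every total extension of $\psi$ is weakly $\alpha$-generic, then $B(\psi)$
catches every $\Delta^0_\alpha$ target.
\end{lemma}

\begin{proof}
Let $h$ be a $\Delta^0_\alpha$ target. Put $n_0=1$ and $n_{k+1}=h(n_k)+3$. Let
$\pi_k$ be the function on $[n_k-1,h(n_k)+1]$ with value $0$ at the two endpoints
and $1$ elsewhere. It is enough to show that $\pi_k\subseteq\psi$ for infinitely
many $k$. Suppose that $\pi_k\not\subseteq\psi$ for all $k\ge k_0$. Since the
$\pi_k$ have disjoint domains, $\psi$ has a total extension that contains no
$\pi_k$ with $k\ge k_0$. This extension does not meet the dense
$\Delta^0_\alpha$ set of strings containing some such $\pi_k$, a contradiction.
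\end{proof}

\begin{lemma}\label{partial}
Conditions (2) and (3) of Theorem \ref{main} are equivalent.
\end{lemma}

\begin{proof}
Lemma \ref{blocks} shows that (3) implies (2). Assume (2) and fix $\alpha$. Let
$D_e$ be the set of strings that either have an initial segment in the $e$th
$\Sigma^0_\alpha$ set of strings or have no extension in it. The $D_e$ are dense,
closed under extension and uniformly hyperarithmetic. List the binary strings as
$\tau_0,\tau_1,\dots$ with $|\tau_k|\le k$. Let $h(n)=n+k$ for the least $k$ such
that $\sigma\cat\tau_k\in D_e$ for all $\sigma\in2^n$ and $e\le n$.

Take an $X$-c.e.\ packing $\I$ that catches $h$. Set $\psi(n+i)=\tau_k(i)$
whenever $[n,n+k]\in\I$ and $i<|\tau_k|$. As the intervals are disjoint, $\psi$
is a well defined partial $X$-computable function. If $[n,h(n)]\in\I$, then every
total extension of $\psi$ meets $D_0,\dots,D_n$. So every total extension is
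$\alpha$-generic.
\end{proof}

\section{Maximal chains enumerate packings}

We need a variant of the results of Ash and Knight \cite{AK} on pairs of
well-orders. The method of pairs is theirs; we give a direct proof of the exact
form required.

\begin{lemma}\label{orders}
Let $1\le\beta<\ck$ and let $S$ be a $\Pi^0_{2\beta}$ set. There are uniformly
computable well-orders $L_s$ such that $L_s$ has type $\omega^\beta$ if $s\in S$,
and type less than $\omega^\beta$ if $s\notin S$.
\end{lemma}

\begin{proof}
A \emph{test of level $\gamma$} is an index for a $\Pi^0_{2\gamma}$ statement,
labeled with $\gamma$. We use two normal forms, both obtained effectively.

A test of limit level $\gamma$ is equivalent to $\forall m\,\theta(m)$, where the
$\theta(m)$ are tests of levels below $\gamma$.

A test of level $\delta+1$ is equivalent to $\forall m\,\exists w\,\theta(m,w)$,
where the $\theta(m,w)$ are tests of level $\delta$ with these properties: each
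$m$ has at most one witness $w$; any witness is at least $m$; and if the test is
false then only finitely many $m$ have a witness. To see this, write the test as
$\forall m\,\chi_m$ with $\chi_m$ in $\Sigma^0_{2\delta+1}$, and replace $\chi_m$
by $\chi_0\wedge\dots\wedge\chi_m$. If $\delta=0$, use the least witness of
$\chi_m$. If $\delta>0$, then $\chi_m$ has the form $\exists x\forall y\,M(x,y)$
with $M\le_TZ_{2\delta}$; use a code for the least such $x$ together with the
least counterexample $y$ for each smaller $x$. Finally add $m$ to the witness.

By effective transfinite recursion on $\eta$ we define a computable well-order
$L(F,\eta)$ for every finite set $F$ of tests. The order $L(F,0)$ is a single
point if all tests of level $0$ in $F$ are true, and is empty otherwise. Let
$\eta>0$. List the tests of successor level in $F$ as
$\varphi_1,\dots,\varphi_r$, \emph{in nonincreasing order of level}, and let
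$\theta_1,\dots,\theta_r$ be their normal forms. List without repetition all
tuples $w_0\le w_1\le\dots\le w_r$. For the $i$th tuple, let $F_i$ consist of
\begin{itemize}
\item the tests in $F$;
\item the tests $\theta_l(w_{l-1},w_l)$ for $1\le l\le r$;
\item the tests $\theta(0),\dots,\theta(i)$ from the normal form of each test of
limit level in $F$.
\end{itemize}
Put $L(F,\eta)=\sum_{i\in\N}L(F_i,\eta[i])$. We prove by induction on $\eta$
that the type of $L(F,\eta)$ is
\begin{enumerate}
\item[(i)] at most $\omega^\eta$;
\item[(ii)] equal to $\omega^\eta$ if all tests in $F$ are true;
\item[(iii)] less than $\omega^\gamma$ if $F$ contains a false test of level
$\gamma$.
\end{enumerate}
The case $\eta=0$ and the inductive step for (i) are immediate. For (ii), each
$w_0$ begins a tuple for which all tests in $F_i$ are true, so infinitely many
summands have their full type $\omega^{\eta[i]}$.

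For (iii), every summand has type less than $\omega^\gamma$, because
$F\subseteq F_i$. This settles the case $\gamma=0$. For $\gamma>0$ it is enough
to find $\delta<\gamma$ such that all but finitely many $F_i$ contain a false
test of level at most $\delta$. A tail of the sum then has type at most
$\omega^\delta$, and the whole sum has type less than $\omega^\gamma$.

If $\gamma$ is a limit, some $\theta(m)$ is false, and it belongs to $F_i$ for
all $i\ge m$. If $\gamma=\delta+1$, let the false test be $\varphi_l$. The tests
$\theta_l(w_{l-1},w_l),\dots,\theta_r(w_{r-1},w_r)$ have levels at most $\delta$.
If they are all true, then $w_{l-1}$ is one of finitely many numbers. This leaves
finitely many choices for $w_0,\dots,w_{l-1}$, and each of them determines
$w_l,\dots,w_r$. So only finitely many tuples make these tests all true, as
required.

Now let $L_s=L(\{\text{``}s\in S\text{''}\},\beta)$, the test having level
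$\beta$.
\end{proof}

\begin{theorem}\label{lower}
Let $1\le\beta<\ck$ and let $h$ be a $\Delta^0_{2\beta+1}$ target. There is a
computable wpo $P$ of height $\omega^{\beta+1}$ such that, for every maximal
chain $C$ in $P$, some $C$-c.e.\ packing catches $h$.
\end{theorem}

\begin{proof}
Choose a $\Pi^0_{2\beta}$ relation $R$ such that $h(j)=m$ if and only if
$\exists w\,R(j,m,w)$. Using a pairing function with $\langle m,w\rangle\ge m$,
let $S=\{(j,\langle m,w\rangle)\mid R(j,m,w)\}$. For every $j$ there is $k\ge j$
with $(j,k)\in S$. Let $L_{j,k}$, with domain contained in $\N$, be the
well-orders given by Lemma \ref{orders}.

For $x\in L_{j,k}$, let $t_{j,k}(x)$ be the numerically least $y\in L_{j,k}$ that
is at or above $x$ in the order $L_{j,k}$. This function is computable, since
$t_{j,k}(x)\le x$, and it is nondecreasing along $L_{j,k}$. If $L_{j,k}$ has no
last element, then $t_{j,k}$ is unbounded on every cofinal subset.

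Let $P=\{(j,k,x)\mid j\le k,\ x\in L_{j,k}\}$. Put $(j,k,x)<_P(j',k',x')$ if one
of the following holds:
\begin{enumerate}
\item[(a)] $k<j'$;
\item[(b)] $j=j'$, $k<k'$ and $t_{j,k}(x)<k'$;
\item[(c)] $j=j'$, $k=k'$ and $x$ precedes $x'$ in $L_{j,k}$.
\end{enumerate}
In all cases $j\le j'$ and $k\le k'$. Hence two successive steps, one of which is
of kind (a), compose to a step of kind (a). Two steps of kind (c) compose to one
of kind (c). Any other two steps compose to one of kind (b), by the monotonicity
of $t_{j,k}$. So $P$ is a computable partial order.

Consider an infinite sequence in $P$. If its first coordinates are unbounded, its
first term is below a later one by (a). Otherwise pass to a subsequence with
constant first coordinate. If its second coordinates are unbounded, its first
term is below a later one by (b). Otherwise infinitely many terms lie in a single
well-order $L_{j,k}$. So $P$ is a wpo.

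Along a chain, $k$ increases strictly whenever the pair $(j,k)$ changes. Thus a
chain is the sum, in order of $k$, of its nonempty intersections with the
$L_{j,k}$. Call such an intersection \emph{full} if it has type $\omega^\beta$.
It follows that a chain has type at most $\omega^{\beta+1}$, with equality if and
only if it has infinitely many full intersections. Choosing $(j_i,k_i)\in S$ with
$k_i<j_{i+1}$ and taking all of each $L_{j_i,k_i}$, we see that
$\hgt(P)=\omega^{\beta+1}$.

Let $C$ be a maximal chain. Enumerate $[j,k]$ into $\J$ when $C$ is found to
contain elements $(j,k,x)$ and $(j',k',x')$ with
\begin{equation}\label{commit}
j<j'\le t_{j,k}(x).
\end{equation}
We check that $\J$ is a packing. Let $[j,k]$ and $[j_1,k_1]$ be distinct members
of $\J$. If $j<j_1$, the corresponding elements of $C$ can be comparable only by
(a), so $k<j_1$. Suppose that $j=j_1$ and $k<k_1$. Take witnesses for
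\eqref{commit} and an element $(j,k_1,x_1)$ of $C$. Comparing this element with
$(j,k,x)$ gives $t_{j,k}(x)<k_1$. Comparing it with $(j',k',x')$ gives $k_1<j'$.
Together these contradict \eqref{commit}.

Suppose now that $C$ has a full intersection with $L_{j,k}$. Then $(j,k)\in S$
and the intersection is cofinal in $L_{j,k}$, so $t_{j,k}$ is unbounded on it.
Since $C$ has infinitely many full intersections, it has an element $(j',k',x')$
with $k'>k$. This element lies above the whole intersection, which is impossible
by (b). So (a) applies and $j'>j$. Taking $x$ in the intersection with
$t_{j,k}(x)\ge j'$ shows that $[j,k]\in\J$.

Thus $\J$ contains infinitely many intervals of the form
$[j,\langle h(j),w\rangle]$. Replacing each $[j,\langle m,w\rangle]\in\J$ by its
subinterval $[j,m]$, and discarding it if $m<j$, we get a $C$-c.e.\ packing that
catches $h$.
\end{proof}

\section{Packings compute maximal chains}

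We now prove the converse, in a form that also covers limit levels.

\begin{theorem}\label{upper}
Let $1\le\alpha<\ck$ and let $P$ be a computable wpo with
$\hgt(P)<\omega^{\alpha+1}$. There are $\Delta^0_{2\beta+1}$ targets $h_\beta$,
for $1\le\beta<\alpha$, with the following property. Suppose that $\I$ is an
$X$-c.e.\ packing and that, whenever $1\le\beta<\alpha$, it catches $h_{\beta'}$
for some $\beta'$ with $\beta\le\beta'<\alpha$. Then $X$ computes a maximal chain
in $P$.
\end{theorem}

For $\alpha=1$ the hypothesis on $\I$ is empty, and $P$ has a computable maximal
chain. For $\alpha=\beta+1>1$ it says just that $\I$ catches $h_\beta$.

The recursion below is modeled on \cite[\S4]{MMS}. The difference is that the
pieces of the chain are not chosen one after another. Each interval of $\I$
supplies its pieces independently and at an unpredictable time. Disjointness
keeps the pieces in order, and a delay costs only finitely many points of a
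piece.

\subsection{Reducing to boxes}

A \emph{box} is a finite set $u$ of constraints on a variable $x$, each of one of
the forms $a\le_Px$, $b\nleq_Px$ or $x<_Pc$, with $a,b,c\in P$. Let $E(u)$ be the
set of elements of $P$ satisfying them. These sets are uniformly computable.

A box $v$ is an \emph{$n$-refinement} of $u$ if $v\supseteq u$ and $v$ contains
constraints $a\le_Px$ and $x<_Pc$ such that $a,c\in E(u)$ and $a$ is a
$\le_P$-upper bound of the finite set $E(u)\cap[0,n)$. This relation is
decidable.

\begin{lemma}\label{refine}
Suppose that $E(u)$ has a cofinal chain of type $\omega^\gamma$ and that
$1\le\delta<\gamma$. For every $n$ there is an $n$-refinement $v$ of $u$ such
that $E(v)$ has a cofinal chain of type $\omega^\delta$.
\end{lemma}

\begin{proof}
Choose $a$ in the chain bounding $E(u)\cap[0,n)$. Let $K$ be the segment of the
chain of type $\omega^\delta$ that starts at $a$, and let $c$ be the next element
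of the chain. Add to $u$ the constraints $a\le_Px$ and $x<_Pc$, and the
constraints $b\nleq_Px$ which, by Observation \ref{dc}, define the downward
closure of $K$. Then $K$ is a cofinal subset of the resulting $E(v)$.
\end{proof}

Write $\hgt(P)=\omega^{\gamma_0}+\dots+\omega^{\gamma_{l-1}}+r$, with
$\alpha\ge\gamma_0\ge\dots\ge\gamma_{l-1}\ge1$ and $r$ finite. By Theorem
\ref{Wolk} there is a chain of this type. Cut it into consecutive segments
$K_0,\dots,K_{l-1}$ of types $\omega^{\gamma_i}$, followed by a finite set $K_l$.
For $i<l$, let $u_i$ be a box defining the points of the downward closure of
$K_i$ that are $\ge_P\min K_i$. Then $K_i$ is cofinal in $E(u_i)$, and each of
the sets $E(u_0),\dots,E(u_{l-1}),K_l$ lies entirely below the next. So it
suffices to find, for each $i<l$, an $X$-computable chain in $E(u_i)$ of type at
least $\omega^{\gamma_i}$.

A \emph{task} is a pair $(u,\gamma)$, where $u$ is a box and
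$1\le\gamma\le\alpha$. We define the \emph{good} tasks by recursion on $\gamma$:
\begin{itemize}
\item $(u,1)$ is good if $E(u)$ is nonempty and has no maximal element;
\item for $\gamma>1$, $(u,\gamma)$ is good if for every $n$ there is an
$n$-refinement $v$ of $u$ such that $(v,\gamma[n])$ is good.
\end{itemize}
By induction, goodness of $(u,\gamma)$ is a $\Pi^0_{2\gamma}$ statement,
uniformly in the task. By induction and Lemma \ref{refine}, $(u,\gamma)$ is good
whenever $E(u)$ has a cofinal chain of type $\omega^\gamma$. In particular the
tasks $(u_i,\gamma_i)$ are good.

\subsection{The chains}

A \emph{table} is a finite partial function from tasks to tasks. Fix an effective
list $T_0,T_1,\dots$ in which every table occurs infinitely often and $T_m$
mentions only elements of $P$ that are numerically at most $m$. Say that the
interval $[n,m]$ \emph{assigns} $(v,\delta)$ to $(u,\gamma)$ if
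$T_m(u,\gamma)=(v,\delta)$, $\delta<\gamma$, and $v$ is an $n$-refinement of $u$.

\begin{obs}\label{order}
Suppose that $[n,m]$ and $[n',m']$ assign $(v,\delta)$ and $(v',\delta')$ to the
same task $(u,\gamma)$, and that $m<n'$. Then $E(v)$ lies entirely below $E(v')$.
Indeed, $E(v)$ is strictly below some $c\in E(u)$ with $c\le m<n'$, while $E(v')$
is at or above an upper bound of $E(u)\cap[0,n')$.
\end{obs}

Let $\I$ be an $X$-c.e.\ packing, and let $\I_s$ be the finite part of it
enumerated by stage $s$. We define a set $C(u,\gamma)\subseteq E(u)$ for every
task.

To obtain $C(u,1)$, go through $E(u)$ in numerical order and keep each element
that is $>_P$ all those kept so far. For $\gamma>1$, put $x$ in $C(u,\gamma)$ if
and only if some interval in $\I_x$ assigns to $(u,\gamma)$ a task $(v,\delta)$
with $x\in C(v,\delta)$.

Each step of this recursion makes finitely many calls, all with smaller ordinals.
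So the sets $C(u,\gamma)$ are uniformly $X$-computable. By induction and
Observation \ref{order} they are chains.

\begin{lemma}\label{sum}
Let $N\subseteq\N$ be infinite. Suppose that, for each $n\in N$, an interval of
$\I$ with left endpoint $n$ assigns to $(u,\gamma)$ a task $(v_n,\delta_n)$ such
that $C(v_n,\delta_n)$ has type at least $\omega^{\delta_n}$. Then $C(u,\gamma)$
has type at least $\sum_{n\in N}\omega^{\delta_n}$.
\end{lemma}

\begin{proof}
If the interval enters $\I$ at stage $s$, then $C(u,\gamma)$ contains all
elements $x\ge s$ of $C(v_n,\delta_n)$. Since $\delta_n\ge1$, deleting finitely
many points from $\omega^{\delta_n}$ does not change its type. Now apply
Observation \ref{order}.
\end{proof}

\subsection{The targets}

Let $1\le\beta<\alpha$. Define $h_\beta(n)$ to be the least $m\ge n$ such that
the interval $[n,m]$ assigns
\begin{itemize}
\item a good task of the form $(v,\gamma[n])$ to each good task $(u,\gamma)$ with
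code less than $n$ and $2\le\gamma\le\beta$;
\item a good task of the form $(v,\beta)$ to each $(u_i,\gamma_i)$ with
$\gamma_i>\beta$.
\end{itemize}
Such an $m$ exists, by the definition of goodness and Lemma \ref{refine}. Apart
from the finite list of the $(u_i,\gamma_i)$, the search only needs to decide
goodness of tasks whose ordinal is at most $\beta$. Hence $h_\beta$ is
$\Delta^0_{2\beta+1}$.

\begin{lemma}\label{long}
Suppose that $\I$ catches $h_\beta$. If $(u,\gamma)$ is good and
$\gamma\le\beta$, then $C(u,\gamma)$ has type at least $\omega^\gamma$. If
$\gamma_i>\beta$, then $C(u_i,\gamma_i)$ has type at least $\omega^{\beta+1}$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $\gamma$. The case $\gamma=1$ does not
use $\I$. If $C(u,1)$ had a last element, infinitely many elements of $E(u)$
would lie above it, and one of them would have been kept. For $\gamma>1$, let $N$
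be the set of $n$ greater than the code of $(u,\gamma)$ with
$[n,h_\beta(n)]\in\I$. The induction hypothesis and Lemma \ref{sum} give type at
least $\sum_{n\in N}\omega^{\gamma[n]}=\omega^\gamma$. The second claim follows
from the first and Lemma \ref{sum}, with $\delta_n=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $i<l$. If $\gamma_i=1$, then $C(u_i,1)$ is infinite, as we have just seen. If
$\gamma_i>1$, consider any $\beta$ with $1\le\beta<\gamma_i$, and choose
$\beta'\ge\beta$ such that $\I$ catches $h_{\beta'}$. Whether
$\gamma_i\le\beta'$ or $\gamma_i>\beta'$, Lemma \ref{long} shows that
$C(u_i,\gamma_i)$ has type at least $\omega^{\beta+1}$. As $\beta$ was arbitrary,
its type is at least $\omega^{\gamma_i}$. Therefore
$K_l\cup\bigcup_{i<l}C(u_i,\gamma_i)$ is an $X$-computable maximal chain.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{levels} and \ref{main}]
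In Theorem \ref{levels}, (1) trivially implies (2), (2) implies (3) by Theorem
\ref{lower}, and (3) implies (1) by Theorem \ref{upper} with $\alpha=\beta+1$.
Letting $\beta$ range over the nonzero computable ordinals gives the equivalence
of (1) and (2) in Theorem \ref{main}. Lemma \ref{partial} completes the proof.
\end{proof}

\subsection{Jumps, genericity and measure}

\begin{corollary}\label{amount}
Let $1\le\beta<\ck$ and let $\lambda<\ck$ be a limit ordinal.
\begin{enumerate}
\item The set $Z_{2\beta+1}$, and every weakly $(2\beta+1)$-generic set, computes
a maximal chain in every computable wpo of height less than $\omega^{\beta+2}$.
\item There are a computable wpo of height $\omega^{\beta+1}$ and a
$2\beta$-generic set $G$ such that $G\oplus Z_{2\beta}$ computes no maximal chain
in it.
\item A set which is $\gamma$-generic for all $1\le\gamma<\lambda$ computes a
maximal chain in every computable wpo of height less than $\omega^{\lambda+1}$.
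No single $\gamma<\lambda$ suffices.
\end{enumerate}
\end{corollary}

\begin{proof}
An oracle that computes a target computes a packing that catches it. With Lemma
\ref{blocks} and Theorem \ref{levels}, this gives (1).

For (2), the usual construction of a low 1-generic, relativized to $Z_{2\beta}$,
gives a $2\beta$-generic $G$ with $(G\oplus Z_{2\beta})'\le_TZ_{2\beta+1}$. So
some $\Delta^0_{2\beta+1}$ target dominates all functions computable in
$G\oplus Z_{2\beta}$. Apply Theorem \ref{lower} and Observation \ref{esc}.

For (3), let $G$ be such a set. By Lemma \ref{blocks}, the single packing $B(G)$
catches every $h_\beta$ with $1\le\beta<\lambda$, so Theorem \ref{upper} applies.
The last statement follows from (2).
\end{proof}

\begin{corollary}\label{null}
There is a computable wpo of height $\omega^2$ such that the sets computing a
maximal chain in it form a class of measure $0$. The height $\omega^2$ is the
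least possible.
\end{corollary}

\begin{proof}
We use Kurtz's result \cite{Kurtz} that a single $0'$-computable function
dominates all the functions computed by almost every set. Here is the argument.
Given $n$, the oracle $0'$ finds a stage after which, for each $e\le n$, the
measure of $\{X\mid\Phi^X_e(n){\downarrow}\}$ grows by at most $2^{-n}$. Let
$h(n)\ge n$ bound all the values output by that stage. By the Borel--Cantelli
lemma, for almost every $X$, $h$ dominates every total $\Phi_e^X$.

Now apply Theorem \ref{lower}, with $\beta=1$, and Observation \ref{esc}.
Computable wpos of smaller height have computable maximal chains, by the case
$\alpha=1$ of Theorem \ref{upper}.
\end{proof}

\section{Between escaping and genericity}\label{notnec}

In this section we show that the property in Theorem \ref{main} differs both from
computing generics and from computing escaping functions. Both proofs use a
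compactness argument of the kind that gives the Laver property for Miller's
forcing \cite{Miller}. Fix a computable bijection $\#\colon\N^{<\omega}\to\N$
that increases strictly under proper extension.

\begin{theorem}\label{nogen}
For every countable set $\mathcal H$ of targets there is an $X$ such that a
single $X$-c.e.\ packing catches every member of $\mathcal H$, but $X$ computes
no weakly 3-generic set.
\end{theorem}

\begin{proof}
The oracle $X$ will be an infinite sequence of intervals, and the packing will be
its range. The idea is to reserve room for an interval and to list it only much
later.

A \emph{condition} is a pair $(\sigma,b)$, where $\sigma$ is a finite sequence of
pairwise disjoint intervals contained in $[0,b)$. A condition $(\tau,c)$
\emph{extends} $(\sigma,b)$ if $\tau\supseteq\sigma$, $c\ge b$, and the new
entries of $\tau$ are contained in $[b,c)$. In this proof the $\Phi_e$ are the
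$\{0,1\}$-valued Turing functionals. A condition \emph{kills} $e$ if there is $x$
such that $\Phi_e^\tau(x)$ diverges for all its extensions $(\tau,c)$. We say
that $e$ is \emph{alive} at a condition if no extension kills $e$. Both
properties pass to extensions, and both are decidable by $0''$.

Uniformly in $0''$, we define for each $\rho\in\N^{<\omega}$ a condition
$p_\rho=(\sigma_\rho,b_\rho)$ at which every $e\le|\rho|$ is either killed or
alive. Let $A_\rho$ be the set of those that are alive. We begin with a condition
$p_\emptyset$ that kills $0$, if there is one, and with any condition otherwise.

Suppose that $p_\rho$ is given. Call a tuple $(z_e)_{e\in A_\rho}$ of binary
strings of length $L$ \emph{persistent} if, for every $c\ge b_\rho$, the
condition $(\sigma_\rho,c)$ has an extension $(\tau,d)$ with
$z_e\subseteq\Phi_e^\tau$ for all $e\in A_\rho$. This is a $\Pi^0_2$ property,
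and the tuple of empty strings has it.

Every persistent tuple extends to one of length $L+1$. Indeed, since the
$e\in A_\rho$ are alive, the witness for each $c$ can be extended to make all the
$\Phi_e(L)$ converge. One tuple of values occurs for infinitely many $c$, and a
witness for $c$ is also a witness for every smaller $c\ge b_\rho$. Hence $0''$
computes sets $Y_{\rho,e}$, for $e\in A_\rho$, such that
$(Y_{\rho,e}\res L)_{e\in A_\rho}$ is persistent for every $L$.

To define $p_{\rho\cat m}$, find an extension $(\tau,d)$ of
$(\sigma_\rho,b_\rho+m+1)$ such that
\begin{equation}\label{agree}
Y_{\rho,e}\res\#(\rho\cat m)\subseteq\Phi_e^\tau\quad\text{for all }e\in A_\rho.
\end{equation}
No entry of $\tau$ meets $[b_\rho,b_\rho+m]$. Appending this interval to $\tau$
therefore gives a condition, with bound $d$, that extends $p_\rho$. Extend it
further to kill $|\rho|+1$, if possible. The result is $p_{\rho\cat m}$.

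Now list $\mathcal H$ as $f_0,f_1,\dots$, with each member repeated infinitely
often. Let $\rho_0=\emptyset$ and
$\rho_{s+1}=\rho_s\cat(f_s(b_{\rho_s})-b_{\rho_s})$, and put
$X=\bigcup_s\sigma_{\rho_s}$. The range of $X$ is a packing that contains
$[b_{\rho_s},f_s(b_{\rho_s})]$ for every $s$. So it catches every member of
$\mathcal H$.

Suppose that $\Phi_e^X$ is total. No $p_{\rho_s}$ kills $e$, so $e\in A_{\rho_s}$
for all $s\ge e$. Given $L>\#\rho_e$, take $s\ge e$ with
$\#\rho_s<L\le\#\rho_{s+1}$. By \eqref{agree},
$\Phi_e^X\res L=Y_{\rho_s,e}\res L$. Thus $\Phi_e^X\res L$ belongs to
\[
U_L=\{\,Y_{\rho,e}\res L\mid\#\rho<L,\ e\in A_\rho\,\}.
\]
These sets are uniformly $0''$-computable and $|U_L|\le L$. So the strings $z$
with $|z|>\#\rho_e$ and $z\notin U_{|z|}$ form a dense $\Delta^0_3$ set, which
$\Phi_e^X$ does not meet. Hence $\Phi_e^X$ is not weakly 3-generic.
\end{proof}

\begin{corollary}\label{sharp}
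Every set that computes maximal chains in all computable wpos computes a
2-generic set. There is such a set that computes no weakly 3-generic set.
\end{corollary}

\begin{proof}
Some hyperarithmetic target dominates all $\Delta^0_3$ functions. By Theorem
\ref{main} and Observation \ref{esc}, a set as in the statement therefore
computes a function that escapes every $\Delta^0_3$ function. Andrews, Gerdes and
Miller \cite{AGM} proved that every such function computes a 2-generic. For the
second claim, apply Theorem \ref{nogen} to the set of all hyperarithmetic
targets, and then Theorem \ref{main}.
\end{proof}

\begin{theorem}\label{escape}
There is a computable wpo $P$ with the following property. For every countable
set $\mathcal F$ of functions, some function $X$ escapes every member of
$\mathcal F$ and computes no maximal chain in $P$.
\end{theorem}

\begin{proof}
By Theorem \ref{lower} it suffices to find an arithmetical target $h$,
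independent of $\mathcal F$, and an escaping $X$ such that no $X$-c.e.\ packing
catches $h$. Now the $\Phi_e$ are the $\N$-valued functionals. Using a
polynomially bounded coding of triples, let
\[
K^X=\{\,\langle e,n,i\rangle\mid\Phi_e^X(n){\downarrow}\text{ and its $i$th
binary digit is }1\,\}.
\]
Say that $\tau\in\N^{<\omega}$ \emph{forces} $z\in2^L$ if, for each $j<L$, either
$z(j)=1$ and $j\in K^\tau$, or $z(j)=0$ and $j\notin K^{\tau'}$ for all
$\tau'\supseteq\tau$. Call $z$ \emph{persistent at} $\sigma$ if, for infinitely
many $m$, some extension of $\sigma\cat m$ forces $z$. This is a $\Pi^0_3$
property. A string that forces $z$ has an extension that forces $z\cat0$ or
$z\cat1$. So, by the pigeonhole principle, $0'''$ computes uniformly in $\sigma$
a set $Y_\sigma$ all of whose initial segments are persistent at $\sigma$.

Using $0'''$, define strings $\sigma_\rho$ for $\rho\in\N^{<\omega}$. Let
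$\sigma_\emptyset=\emptyset$. Let $\sigma_{\rho\cat r}$ be a string that extends
$\sigma_\rho\cat m$ for some $m>r$ and forces $Y_{\sigma_\rho}\res\#(\rho\cat r)$.
List $\mathcal F$ as $f_0,f_1,\dots$, with each member repeated infinitely often.
Put $\rho_0=\emptyset$, $\rho_{s+1}=\rho_s\cat f_s(|\sigma_{\rho_s}|)$ and
$X=\bigcup_s\sigma_{\rho_s}$. Then $X$ escapes every member of $\mathcal F$. As
in the proof of Theorem \ref{nogen}, for every $L\ge1$ the string $K^X\res L$ is
one of the at most $L$ strings $Y_{\sigma_\rho}\res L$ with $\#\rho<L$.

Let $L(n)$ be a positive polynomial that exceeds $\langle e,n,i\rangle$ for all
$e,i<n$. If $e<n$ and $\Phi_e^X(n)$ converges to a value below $2^n$, this value
can be read from $K^X\res L(n)$. So it lies in a set $V_n$ of at most $nL(n)$
numbers, which $0'''$ computes from $n$ without reference to $\mathcal F$. Let
$h(n)=n+\min(\N\setminus V_n)$. Then $h(n)-n<2^n$ for all large $n$.

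If $\I$ is an $X$-c.e.\ packing, the partial function that sends $n$ to $m-n$
when $[n,m]\in\I$ is some $\Phi_e^X$. For large $n$ it cannot take the value
$h(n)-n$, which is below $2^n$ and outside $V_n$. So $\I$ does not catch $h$.
\end{proof}

\end{document}
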